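\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\Pb}{\bar{\mathbf P}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\dH}{\dot{\mathcal H}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Two dimensional gravity water waves with constant vorticity: a short proof of the cubic lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

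\begin{abstract}
We consider gravity waves in two space dimensions, with infinite depth and constant vorticity, in holomorphic coordinates. We give a short, self-contained proof of the theorem of Ifrim and Tataru that solutions with data of size $\epsilon$ persist for a time $\epsilon^{-2}$, at the same regularity as theirs. No normal form transformation is computed. The cubic terms in the energy identity are removed by the Leibniz rule, and the multilinear estimates follow from the inequalities of Cauchy--Schwarz and Young.
\end{abstract}

\maketitle

\section{Introduction}

Gravity waves riding on a linear shear current are modeled by the free boundary Euler equations with constant vorticity. In two space dimensions this flow reduces to a quasilinear evolution on the free surface. The nonlinearity is quadratic, so the usual energy estimates control data of size $\epsilon$ only up to time $\epsilon^{-1}$. Ifrim and Tataru~\cite{IT} showed that in infinite depth the lifespan is at least of order $\epsilon^{-2}$. Our aim is to give a simpler proof of their theorem.

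For irrotational flows, long time bounds go back to Wu~\cite{Wu09}. Hunter, Ifrim and Tataru~\cite{HIT} obtained the cubic lifespan at low regularity by the modified energy method of \cite{HITW}, a quasilinear version of Shatah's normal form method~\cite{Sh}. The proof in \cite{IT} builds on \cite{HIT}. It solves for the fourteen bilinear symbols of a normal form which is unbounded at both low and high frequency, checks that the singular terms cancel in the energy, and matches what remains with a quasilinear energy for the linearized equation. This analysis was refined in \cite{IRTW}, and in \cite{Wan} following \cite{AIT}. A second proof, for periodic data of high regularity, is deduced from a paradifferential normal form in \cite[Appendix D]{LMMT}. See also \cite{BMSW} for a self-gravitating fluid with constant vorticity.

We keep the idea of correcting the energy, but we obtain the correction directly in quasilinear form, without computing its coefficients. No estimate from the above papers is used, and the small data local theory is included. We do not revisit the large data local theory of \cite{IT}, or its energy estimates with pointwise control norms.

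\subsection{The equations in holomorphic coordinates}
Let $\P$ be the projection onto negative frequencies on $\mathbb R$, and let $\Pb=I-\P$. We call $f$ holomorphic if $\P f=f$. The free surface is parametrized by $\al\mapsto\al+W(t,\al)$, and $Q$ is the trace of the complex velocity potential. Both $W$ and $Q$ are holomorphic. With gravity $g>0$ and vorticity parameter $c\in\mathbb R$, set
\[
\W=W_\al,\qquad \zeta=\frac1{1+\W},\qquad Y=1-\zeta,\qquad R=\zeta Q_\al,\qquad K=R-\frac{ic}2W .
\]
The system studied in \cite{IT} is
\begin{equation}\label{ww}
\left\{
\begin{aligned}
&W_t+\underline F(1+W_\al)+\frac{ic}2W=0,\\
&Q_t+\underline FQ_\al-igW+icQ+\P[|R|^2]-\frac{ic}2\P[W\bar R-\bar WR]=0,
\end{aligned}
\right.
\end{equation}
where $\underline F=\P[\bar\zeta K-\zeta\bar K]$. After rescaling $t$, $Q$ and $c$ we may assume that $g=1$. Implicit constants may depend on $c$ and on Sobolev indices. We write $\pa=\pa_\al$.

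\subsection{The differentiated equations}
The nonlocal terms are conveniently expressed through the symmetric form
\[
B(f,h)=\tfrac12\big(f|D|h+h|D|f-|D|(fh)\big).
\]
Its symbol equals $\min(|\xi_1|,|\xi_2|)$ if $\xi_1\xi_2<0$, and vanishes otherwise. Hence, for holomorphic $f$ and $h$,
\begin{equation}\label{B}
-iB(f,\bar h)=\Pb[f_\al\bar h]-\P[f\bar h_\al],\qquad \pa\P[f\bar h]=f_\al\bar h-iB(f,\bar h).
\end{equation}
The advection velocity $b$ and the material derivative are
\[
\beta=\P[\bar\zeta K],\qquad b=2\Re\beta,\qquad D_t=\pa_t+b\pa ,
\]
and the Taylor coefficient is
\[
A=A_0+a,\qquad A_0=1+c\Re R,\qquad a=B(R,\bar R)+c\Im B(W,\bar R).
\]
We also set
\[
\rho=|\zeta|^2,\qquad \chi=-iB(K,\bar Y),\qquad \nu=2\Re\chi-c\Im Y,
\]
so that $\beta_\al=\bar\zeta K_\al+\chi$. As shown in Appendix~\ref{s:eq}, the pair $(W,R)$ solves the closed system
\begin{equation}\label{WR}
D_tW=\bar R+c\Im W-b,\qquad (D_t+ic)R=iAY-ia,
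\end{equation}
and moreover
\begin{equation}\label{Y}
D_tY+\rho R_\al=-2\zeta\Re\chi-cY\Im Y,\qquad D_t\rho=\rho(b_\al+\nu).
\end{equation}
We will differentiate these equations with the vector field
\[
X=\fa\,\pa,\qquad \fa=A\rho .
\]
If $\mu=\nu+A^{-1}D_tA$, then $D_t\fa=\fa(b_\al+\mu)$, and therefore
\begin{equation}\label{X}
[D_t,X]=\mu X,\qquad \frac d{dt}\int F\,\frac{d\al}\fa=\int(D_t-\mu)F\,\frac{d\al}\fa,\qquad \int XF\,\frac{d\al}\fa=0 .
\end{equation}

\subsection{The main result}
As in \cite{IT}, let $\dH_0=L^2\times\dot H^{1/2}$, and for $n\ge1$ let
\[
\|(w,r)\|_{\dH_n}^2=\sum_{k=0}^n\|\pa^k(w,r)\|^2_{\dH_0}.
\]

\begin{theorem}[Ifrim--Tataru]\label{t:cubic}
There exist $\epsilon_0,\kappa>0$ such that, if
\[
\|(W_0,Q_0)\|_{\dH_0}+\|(\W_0,R_0)\|_{\dH_1}\le\epsilon\le\epsilon_0,
\]
then \eqref{ww} has a unique solution for $|t|\le T_\epsilon=\kappa\epsilon^{-2}$ which is continuous in these norms. It satisfies
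\begin{equation}\label{main1}
\|(W,Q)(t)\|_{\dH_0}+\|(\W,R)(t)\|_{\dH_1}\lesssim\epsilon,\qquad |t|\le T_\epsilon .
\end{equation}
For every $n\ge1$ such that $(\W_0,R_0)\in\dH_n$ we also have
\begin{equation}\label{main2}
\|(\W,R)(t)\|_{\dH_n}\lesssim\|(\W_0,R_0)\|_{\dH_n},\qquad |t|\le T_\epsilon .
\end{equation}
\end{theorem}

The constants $\epsilon_0$ and $\kappa$ do not depend on $n$. As in \cite{IT}, the proof is written on the line. Remark~\ref{r:per} gives the changes for the periodic case.

\subsection{Outline of the paper}
The argument has three parts.

\medskip
(i) \emph{The algebra of the quadratic terms, in Section~\ref{s:alg}.} The linear flow is given by the operator $L=\pa_t^2+ic\pa_t+i\pa$. If $Lf=Lh=0$, then $L(fh)=2f_th_t$. By Green's formula, the integral of $f_th_t$ against the conjugate of a third solution is the time derivative of a Wronskian. This is the analogue of the classical identity for the null form $Q_0$, and it takes the place of the normal form.

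\medskip
(ii) \emph{The good variables, in Section~\ref{s:good}.} To each derivative $v$ of $W$ or $R$ we attach a function $v^\sharp$. These functions solve the linear equations with $(\pa_t,\pa)$ replaced by $(D_t,X)$, up to errors which lose no derivatives. By \eqref{X}, the integrations by parts in (i) then carry over to the nonlinear flow. The commutator formula in \eqref{X} is basic in Wu's work \cite{Wu97,Wu09}. Our first good variables are modeled on the quantities $(\P D_t)^jQ$ which she introduced for irrotational waves in \cite{Wu20}, and are close to the weighted variables of \cite{HIT}.

\medskip
(iii) \emph{The energy estimates, in Section~\ref{s:ee}.} We prove only a quadratic bound for the time derivative of the corrected energy. Since its cubic part vanishes, the quartic bound follows by rescaling the amplitude. The bookkeeping by order and homogeneity is adapted from \cite{IT}.

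\medskip
The theorem is proved in Section~\ref{s:proof}. Appendix~\ref{s:est} contains the multilinear estimates, and Appendix~\ref{s:eq} derives \eqref{WR}, \eqref{Y} and the conservation of energy.

\section{The quadratic terms}\label{s:alg}

Until Section~\ref{s:proof}, $W$ and $R$ are small holomorphic functions in $H^\infty$. An \emph{expression} is a function or an integral built from $W$ and $R$ by sums, products, conjugation, Fourier multipliers (possibly multilinear) and geometric series. Time derivatives are always eliminated by \eqref{WR}. An expression has an expansion $F=\sum_j\Lambda^jF$, where $\Lambda^jF$ is homogeneous of degree $j$ in $(W,R)$. Identities between expressions hold degree by degree.

\subsection{The linear flow}
Let $\delta$ be the time derivative along the linear flow,
\[
\delta W=-R,\qquad \delta R=i\W-icR .
\]
We call $\pa^jW$ and $\pa^jR$ the \emph{variables}, and say that they are \emph{differentiated} if $j\ge1$. Their \emph{orders} are
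\[
d(W)=d(R)=0,\qquad d(\pa^jW)=j-1,\quad d(\pa^jR)=j-\tfrac12\quad(j\ge1).
\]
A linear combination of variables has the largest order of its terms, and is differentiated if all its terms are. The operator $\delta$ raises the order by at most $\frac12$, and preserves the property of being differentiated.

Each variable $v\ne W$ has a \emph{primitive} $u$, with $\delta u=v$, since
\[
\pa^jR=\delta(-\pa^jW),\qquad \pa^{j+1}W=\delta(-i\pa^jR-c\pa^jW).
\]
If $d(v)=0$, then $d(u)=0$. If $d(v)>0$, then $u$ is differentiated and $d(u)=d(v)-\frac12$.

\begin{lemma}\label{l:wr}
Let $v_1,v_2,v_3$ be variables, let $u_1,u_2$ be primitives of $v_1,v_2$, and let
\[
\omega=(v_1u_2+u_1v_2+icu_1u_2)\bar v_3-u_1u_2\,\overline{\delta v_3}.
\]
Then, as polynomials in the variables and their conjugates,
\[
\delta\omega=2v_1v_2\bar v_3-i\pa(u_1u_2\bar v_3).
\]
\end{lemma}

\begin{proof}
Let $T=\delta^2+ic\delta$. Then $\delta\omega=T(u_1u_2)\bar v_3-u_1u_2\overline{Tv_3}$. On each variable $T=-i\pa$, and so $T(u_1u_2)=2v_1v_2-i\pa(u_1u_2)$.
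\end{proof}

\subsection{The equations to second order}
We write $F\simeq G$ if $F-G$ begins at degree two and $\P\Lambda^2(F-G)=0$. This relation is preserved by $D_t$ and by $X$. Let
\[
U=\beta+\frac{ic}2W=R-\P[K\bar Y].
\]

\begin{lemma}\label{l:quad}
We have
\[
D_tW\simeq-U,\qquad (D_t+ic)U\simeq iXW-icK\bar\W .
\]
The expansion of $\mu$ begins with the linear term $\mu_1=-2c\Im\W+c^2\Im R$.
\end{lemma}

\begin{proof}
By \eqref{WR}, $D_tW=-U+\Pb[\bar KY]$. Since $XW=AY-A|Y|^2$, formulas \eqref{WR} and \eqref{B} give
\[
(D_t+ic)R\simeq iXW+i|\W|^2-K\bar R_\al-\frac{ic}2R\bar\W .
\]
Since $\delta K=i\W-\frac{ic}2R$, we also have
\[
(D_t+ic)\P[K\bar Y]\simeq i|\W|^2-\frac{ic}2R\bar\W-K\bar R_\al+icK\bar\W .
\]
Subtracting gives the second relation. Finally, $\mu_1=-c\Im\W+c\Re\delta R$.
\end{proof}

\section{The good variables}\label{s:good}

\subsection{Norms and classes of expressions}
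Let $\|F\|_*$ be the total mass of the measure $\hat F$, normalized so that $\|1\|_*=1$. Define
\[
N_s=\|\langle D\rangle^s(\W,R)\|_{\dH_0}\quad(s\ge1),\qquad N_s=N_1\quad(s<1).
\]
The function $s\mapsto N_s$ is nondecreasing, and is log-convex on $[1,\infty)$. Our control parameters are
\[
M=\|W\|_{H^2}+\|R\|_{H^{3/2}},\qquad \eta=N_1+\|W\|_*+\|R\|_* .
\]
Since $\|f\|_*^2\lesssim\|f\|_{L^2}\|f_\al\|_{L^2}$, they satisfy
\begin{equation}\label{eta}
\eta^2\lesssim MN_1\lesssim M^2 .
\end{equation}
We assume that $\eta\le\eta_0$, where $\eta_0$ is small and depends only on $c$.

For any norm, and for the absolute value of an integral, we put
\[
\nn F=\sum_j\|\Lambda^jF\|.
\]
Every multilinear inequality between norms also holds between these larger norms. They are useful for the following reason. Let $\Phi(W,R)\ge0$ be homogeneous of degree two, and suppose that $\nn I\lesssim\Phi$ for all $(W,R)$ with $\eta\le\eta_0$. Applying this bound to $\lambda(W,R)$ with $\lambda=\eta_0/\eta$, we get $\sum_j\lambda^j|\Lambda^jI|\lesssim\lambda^2\Phi$. Thus
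\begin{equation}\label{scale}
\nn I\lesssim\Phi\quad\Longrightarrow\quad |\Lambda^{\ge k}I|\lesssim\eta^{k-2}\Phi .
\end{equation}

We use two increasing scales of expressions. The second one contains the coefficients.
\begin{align*}
F\in\cS_d&\iff \nn F_{H^s}\lesssim N_{s+d}\ \text{ for all } s\ge-\tfrac12,\\
F\in\cC_d&\iff \nn F_*\lesssim1\ \text{ and }\ F_\al\in\cS_{d+1}\qquad(d\le\tfrac14).
\end{align*}
A differentiated variable of order $d$ lies in $\cS_d$, while $W,R,K\in\cC_{-1/2}$. Also $\pa\cS_d\subset\cS_{d+1}$, $\P\cS_d\subset\cS_d$, and $\cS_d\subset\cC_d$ for $d\le\frac14$.

We denote by $\Pi(F,G)$ any bilinear multiplier whose symbol is bounded and supported in $|\xi_2|\le|\xi_1|$, so that $F$ carries the higher frequency. Inspecting the symbols, we see that
\begin{equation}\label{Pi}
\begin{gathered}
\P[F\,\Pb G],\quad \Pb[F\,\P G],\quad [F,\P]G\quad\text{are of the form }\Pi(F,G),\\
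FG=\Pi(F,G)+\Pi(G,F),\qquad B(F,G)=\Pi(F,G_\al)+\Pi(G,F_\al).
\end{gathered}
\end{equation}
The following rules are proved in Appendix~\ref{s:est}.

\begin{lemma}\label{l:rules}
(a) If $d,e\ge0$, then $\cS_d\cdot\cS_e\subset\cS_{\max(d,\,e,\,d+e-1/4)}$. If $0\le e\le\frac14$, then $\cC_e$ is an algebra, and $\cC_e\cdot\cS_d\subset\cS_d$ for $d\ge e$. If $F\in\cC_0$ and $\nn F_*\le\frac12$, then $(1+F)^{-1}\in\cC_0$.

(b) Let $F\in\cS_d$ or $F\in\cC_d$, and let $G\in\cS_e$, where $\frac12<e\le\frac32$ and $d+e\le\frac32$. Then $\Pi(F,G)\in\cS_{d+e-1/2}$. In particular,
\[
B(\cC_{-1/2},\cC_{-1/2})\subset\cS_0,\qquad B(\cC_{-1/2},\cC_0)\subset\cS_{1/4},\qquad B(\cC_0,\cC_0)\subset\cS_{1/2}.
\]

(c) If $b,F\in\cC_{-1/2}$ and $G\in\cC_d$ with $d\in\{-\frac12,0\}$, then
\[
D_tB(F,G)-B(D_tF,G)-B(F,D_tG)\in\cS_{d+1/2}.
\]
\end{lemma}

Applying these rules to the definitions and to \eqref{WR}, \eqref{Y}, we find successively
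\begin{equation}\label{coef}
\begin{gathered}
\zeta^{\pm1},\rho^{\pm1}\in\cC_0,\qquad Y,a\in\cS_0,\qquad A_0^{\pm1},A^{\pm1},\fa^{\pm1}\in\cC_0,\qquad \chi,\nu\in\cS_{1/4},\\
\beta,b\in\cC_{-1/2},\qquad D_tW,D_tR\in\cC_0,\qquad D_tY+\rho R_\al\in\cS_{1/4},\qquad D_tA,\mu\in\cC_{1/4}.
\end{gathered}
\end{equation}

\subsection{The equations for the good variables}
Let
\[
p=\P[\rho W_\al],\qquad q=\P[\rho U_\al],\qquad w_k=X^k(A_0p),\qquad r_{k+1}=X^k(A_0q)\qquad(k\ge0).
\]
We define the good variables by
\[
W^\sharp=W,\qquad R^\sharp=R,\qquad (\pa^k\W)^\sharp=w_k,\qquad (\pa^{k+1}R)^\sharp=r_{k+1},
\]
and extend $\sharp$ by substitution to polynomials in the variables and their conjugates. The linear part of $v^\sharp$ is $v$.

\begin{proposition}\label{p:good}
Let $v$ be a differentiated variable of order $d$. Then
\begin{equation}\label{good}
v^\sharp\in\cS_d,\qquad Xv^\sharp=(\pa v)^\sharp,\qquad D_tv^\sharp-(\delta v)^\sharp\in\cS_d .
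\end{equation}
If $d\ge\frac12$, there is a coefficient $\phi_v$, with $\phi_v^{\pm1}\in\cC_0$, such that
\begin{equation}\label{ell}
v^\sharp-\phi_v\,v\in\cS_{d-1/4}.
\end{equation}
\end{proposition}

At our regularity $R_\al$ need not be bounded, so products such as $R_\al Y_\al$ and $|R_\al|^2$ are not acceptable errors. The next lemma shows that they cancel in the equations for $p$ and $q$.

\begin{lemma}\label{l:base}
We have $D_tp+q\in\cS_0$ and $D_tq-iXp\in\cS_{1/2}$.
\end{lemma}

\begin{proof}
We use \eqref{Pi}, Lemma~\ref{l:rules} and \eqref{coef} throughout. In particular, $[D_t,\P]=[b,\P]\pa$ preserves both $\cS_0$ and $\cS_{1/2}$. Note that
\begin{equation}\label{pq}
p=\P[\bar\zeta Y]=\P[1-\rho],\qquad p_\al-\bar\zeta Y_\al=-iB(Y,\bar Y)\in\cS_{1/2},\qquad q=\P[\rho\beta_\al]+\frac{ic}2p .
\end{equation}

\emph{The equation for $p$.} By \eqref{Y}, $D_tp+q=-G$ modulo $\cS_0$, where
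\[
G=\P[\rho(\bar\beta_\al+\nu)]\in\cS_{1/2}.
\]
It suffices to show that $G_\al\in\cS_1$, so let $\equiv$ denote equality modulo $\cS_1$. By \eqref{B} and rule (b),
\[
\chi_\al=K_\al\bar Y_\al-\P[K_\al\bar Y_\al]+\Pb[\bar YK_{\al\al}]-\pa\P[K\bar Y_\al]\equiv K_\al\bar Y_\al .
\]
Hence $\nu_\al\equiv K_\al\bar Y_\al+\bar K_\al Y_\al$. Also $\P[\rho\bar\beta_{\al\al}]\equiv0$ and $\bar\beta_\al+\nu-\zeta\bar K_\al\in\cS_{1/4}$. Since $\rho_\al=-\bar\zeta Y_\al-\zeta\bar Y_\al$, we obtain
\[
G_\al\equiv\P[\zeta\rho_\al\bar K_\al+\rho\bar K_\al Y_\al+\rho K_\al\bar Y_\al]=\P[(\rho K_\al-\zeta^2\bar K_\al)\bar Y_\al].
\]
The last term lies in $\Pi(\cS_{1/2},\cS_1)\subset\cS_1$.

\medskip
\emph{The equation for $q$.} Now let $\equiv$ denote equality modulo $\cS_{1/2}$. Since $D_tp\equiv0$,
\begin{equation}\label{Dq}
D_tq\equiv\P[\rho(D_t+b_\al+\nu)\beta_\al]\equiv\P\big[\rho(D_t+b_\al)(\bar\zeta K_\al)+\rho D_t\chi\big].
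\end{equation}
Terms of the form $\P[\phi\,\Pb F]$, with $\phi\in\cC_0$ and $F\in\cS_1$, are negligible by rule (b). Let $h=\Pb D_t\bar Y\in\cS_{1/2}$. Rules (b) and (c) give
\[
D_t\chi\equiv-iB(K,h)=\Pb[K_\al h]-\P[Kh_\al]\equiv\Pb[K_\al h],
\]
so $D_t\chi$ may be dropped from \eqref{Dq}.

For holomorphic $f_1,f_2\in\cC_{-1/2}$, differentiating \eqref{B} gives $\pa B(f_1,\bar f_2)\equiv i(\Pb-\P)[\pa f_1\pa\bar f_2]$. Thus $a_\al\equiv i(\Pb-\P)|R_\al|^2$. By \eqref{WR} and \eqref{Y},
\begin{align*}
(D_t+b_\al)(\bar\zeta K_\al)&=\bar\zeta(D_tK)_\al-K_\al D_t\bar Y\\
&\equiv iA\bar\zeta Y_\al-i\rho a_\al+\rho|R_\al|^2\equiv iA\bar\zeta Y_\al+2\rho\,\Pb|R_\al|^2 .
\end{align*}
The last term may also be dropped from \eqref{Dq}. We are left with
\[
D_tq\equiv i\P[\fa\bar\zeta Y_\al]\equiv i\fa\bar\zeta Y_\al\equiv iXp. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:good}]
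The first two claims in \eqref{good} follow from the definitions. For $v=\W$ and $v=R_\al$, the third follows from Lemma~\ref{l:base}, because $D_tA_0\in\cC_0$ and $XA_0\in\cS_{1/2}$. It passes from $v$ to $\pa v$ by the identity
\[
D_t(\pa v)^\sharp-(\delta\pa v)^\sharp=X\big(D_tv^\sharp-(\delta v)^\sharp\big)+\mu Xv^\sharp .
\]

By \eqref{pq}, \eqref{ell} holds for $v=\W_\al$ with $\phi_v=A_0\fa\bar\zeta\zeta^2$. It holds for $v=R_\al$ with $\phi_v=A_0\rho\bar\zeta$, since $U_\al-\bar\zeta R_\al$ and $\Pb[\rho\bar\zeta R_\al]$ lie in $\cS_{1/4}$. It passes from $v$ to $\pa v$ with $\phi_{\pa v}=\fa\phi_v$, since $v\,\pa\phi_v\in\cS_d\cdot\cS_1\subset\cS_{d+3/4}$.
\end{proof}

No cancellation is needed for the undifferentiated variables. Let $\cU$ be the class of those $F\in\cC_0$ with $\nn F_{L^2}\lesssim M$. Directly from \eqref{WR} and \eqref{coef},
\begin{equation}\label{undiff}
v^\sharp\in\cU,\qquad D_tv^\sharp-(\delta v)^\sharp\in\cU,\qquad Xv^\sharp-(\pa v)^\sharp\in\cS_{1/2}\qquad\text{for } v=W,R .
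\end{equation}

\section{Higher order energy estimates}\label{s:ee}

In this section we prove the following result.

\begin{proposition}\label{p:energy}
For each $n\ge1$ there are functionals $\E_n$ and $\Omega_n$ with the following properties, for $H^\infty$ solutions of \eqref{WR} with $\eta\le\eta_0$. Here $\eta_0$ does not depend on $n$.

(i) Norm equivalence and size of the correction:
\[
\E_n\approx N_n^2,\qquad |\Omega_n|\lesssim\eta(N_n^2+MN_n).
\]

(ii) Quadratic energy estimate:
\[
\Big|\frac d{dt}\E_n\Big|\lesssim\eta N_n^2 .
\]

(iii) Cubic energy estimate:
\[
\Big|\frac d{dt}(\E_n-\Omega_n)\Big|\lesssim M^2N_n^2 .
\]
\end{proposition}

\subsection{The quasilinear energies}
Set $r_0=U$. For $k\ge0$ let
\[
E_k=\int|w_k|^2\,\frac{d\al}\fa+\int i\,\pa r_k\,\bar r_k\,d\al,\qquad G_k=D_tw_k+Xr_k,\qquad J_k=(D_t+ic)r_k-iw_k .
\]
The second integral equals $\|r_k\|_{\dot H^{1/2}}^2-2\|\Pb r_k\|_{\dot H^{1/2}}^2$. Since $b$ is real, its time derivative is $2\Re\int i\,\pa r_k\overline{D_tr_k}\,d\al$. We differentiate the first integral by \eqref{X}. The terms $\bar w_k\pa r_k$ cancel, and we get
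\begin{equation}\label{dE}
\dot E_k=\int\big(2\Re(\bar w_kG_k)-\mu|w_k|^2\big)\frac{d\al}\fa+2\Re\int i\,\pa r_k\,\bar J_k\,d\al .
\end{equation}
For $k\ge1$, Proposition~\ref{p:good} gives $G_k\in\cS_k$ and $J_k\in\cS_{k-1/2}$. We estimate the first integral in $L^2\times L^2$ and the second in $H^{-1/2}\times H^{1/2}$. For $k=0$ we use $L^2\times L^2$ in both, as $G_0$, $\pa r_0$ and
\[
J_0=iAY-ia-(D_t+ic)\P[K\bar Y]-iw_0
\]
all lie in $\cS_{1/2}$. Noting also that $r_0-R\in\cS_0$, we obtain
\begin{equation}\label{Ek}
\nn{E_k}+\nn{\dot E_k}\lesssim N_k^2,\qquad k\ge0 .
\end{equation}

The quadratic part of $E_k$ is $\|\pa^k(\W,R)\|_{\dH_0}^2$. Hence, after decreasing $\eta_0$, \eqref{scale} shows that
\[
\E_1:=E_0+E_1\approx N_1^2 .
\]
For $n\ge2$ we use \eqref{ell} instead, so that $\eta_0$ does not have to be decreased again. Multiplication by $\phi_v^{-1}$ is bounded on $L^2$ and on $H^{1/2}$. Also, \eqref{basic} gives
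\begin{equation}\label{hankel}
\|\Pb[\phi f]\|_{H^{1/2}}\lesssim\|f\|_{L^2}\qquad\text{for }\phi\in\cC_0,\ f=\P f .
\end{equation}
It follows that $N_n^2\le C(E_n+CN_{n-1/4}^2)$. Interpolating $N_{n-1/4}$ between $N_1$ and $N_n$, we find a constant $L_n$ such that
\[
\E_n:=E_n+L_n\E_1\approx N_n^2 .
\]
Since the linear flow conserves the quadratic part of $\E_n$, the expansion of $\dot\E_n$ begins at degree three. Part (ii) now follows from \eqref{Ek} and \eqref{scale}.

\subsection{The cubic terms}
Fix $n\ge1$. We call $\int v_1v_2\bar v_3\,d\al$ \emph{admissible} if the $v_j$ are variables, with orders $d_j$, such that
\begin{enumerate}
\item $v_1\ne W$ and $v_2\ne W$;
\item $d_1+d_2+d_3\le2n$, with $d_1,d_2\le n+\frac12$ and $d_3\le n$;
\item $v_3$ is differentiated, or $d_1+d_2>0$.
\end{enumerate}

\begin{lemma}\label{l:cubic}
Let $\Omega'=c\Re\int\bar K(\pa^n\W)^2\,d\al$. Then $\Lambda^3\frac d{dt}(\E_n-\Omega')$ is the real part of a linear combination of admissible integrals. Moreover,
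\begin{equation}\label{Om'}
\nn{\Omega'}+\nn{\dot\Omega'}\lesssim N_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $A-A_0$ is quadratic, $w_k\simeq X^{k+1}W$ and $r_k\simeq X^kU$. Lemma~\ref{l:quad} and \eqref{X} therefore give
\[
G_k\simeq\sum_{l=1}^{k+1}\pa^{k+1-l}(\mu_1\pa^lW),\qquad J_k\simeq\sum_{l=1}^k\pa^{k-l}(\mu_1\pa^lR)-ic\,\pa^k(K\bar\W).
\]
The antiholomorphic quadratic parts of $G_k$ and $J_k$ do not contribute to the cubic part of \eqref{dE}. So for $0\le k\le n$, $\Lambda^3\dot E_k$ is the real part of a combination of the integrals
\[
\int\pa^l\mu_1\,\pa^j\W\,\pa^k\bar\W,\qquad \int\pa^l\mu_1\,\pa^jR\,\pa^{k+1}\bar R\quad(j\ge1),\qquad \int\pa^j\W\,\pa^{k+1}R\,\pa^l\bar K,
\]
where $j+l=k$. Recall that $\mu_1$ is a combination of $\W$, $R$ and their conjugates. For the conjugated terms of $\mu_1$, the first two integrals are conjugates of admissible ones. For the other terms the first integral is admissible, and the second becomes admissible once a derivative is moved off $\pa^{k+1}\bar R$.

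The third integral is a combination of admissible ones unless $j=k=n$. That term of $\Lambda^3\dot E_n$ equals
\[
-2c\Re\int\bar K\,\pa^n\W\,\pa^{n+1}R=c\Re\int\bar K\,\delta\big[(\pa^n\W)^2\big]=\delta\Omega'-c\Re\int(\pa^n\W)^2\,\overline{\delta K},
\]
and the last integral is again a combination of admissible ones.

The bound for $\Omega'$ in \eqref{Om'} is clear. With $w=\pa^n\W$ we have
\[
\dot\Omega'=c\Re\int w\,\Pb[\bar K_tw+2\bar Kw_t]\,d\al=\Re\int w\,\big(\Pi(\bar K_t,w)+\Pi(\bar K,w_t)\big)\,d\al .
\]
By \eqref{WR}, $K_t\in\cC_0+\cS_{1/2}$ and $\W_t\in\cS_1$, so that $\nn{w_t}_{H^{-1}}\lesssim N_n$. We conclude by \eqref{basic}, with $(s,s_1,s_2)=(0,\frac12,0)$ and $(0,\frac32,-1)$.
\end{proof}

\subsection{The corrections}
It remains to remove the admissible integrals.

\begin{lemma}\label{l:corr}
For each admissible integral $I$ there is an expression $\Omega_I$, which begins at degree three, such that
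\[
\Lambda^3\dot\Omega_I=I,\qquad \nn{\Omega_I}+\nn{\dot\Omega_I}\lesssim N_n^2+MN_n .
\]
\end{lemma}

\begin{proof}
We begin with a trilinear estimate. Call a product $F_1F_2F_3$ \emph{bounded} if there are $e_j\in\{0,\frac12,1,\dots,n+\frac12\}$, with $e_1+e_2+e_3\le2n$, such that $F_j\in\cS_{e_j}$; up to two of the factors may instead lie in $\cU$ and have $e_j=0$. We claim that then
\begin{equation}\label{tri}
\nn{\textstyle\int\phi F_1F_2F_3\,d\al}\lesssim N_n^2+MN_n,\qquad \phi\in\cC_{1/4}.
\end{equation}
We may assume that $e_1\le e_2\le e_3$, that $F_3\in\cS_{e_3}$, and that $e_3\ge\frac12$. Then $\phi$ can be absorbed in $F_3$.

If $F_1,F_2\in\cU$, we use $\nn{F_1F_2}_{H^1}\lesssim M$ and $\nn{F_3}_{H^{-1/2}}\lesssim N_n$. Otherwise $F_1F_2\in\cS_{e_1+e_2}$. If $e_1+e_2\le n+\frac12$, we pair $F_1F_2\in H^{n-e_1-e_2}$ with $F_3\in H^{n-e_3}$. If $e_1+e_2\ge n+1$, then all $e_j$ lie in $[2,n-1]$. In that case the estimate in $H^1\times L^2\times L^2$ and log-convexity give the bound $N_{e_1+1}N_{e_2}N_{e_3}\le N_1N_n^2$. This proves \eqref{tri}.

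Now let $I=\int v_1v_2\bar v_3\,d\al$, let $\omega$ be as in Lemma~\ref{l:wr}, and put
\[
\Omega_I=\frac12\int\omega^\sharp\,\frac{d\al}\fa,\qquad \sigma=u_1u_2\bar v_3 .
\]
By Lemma~\ref{l:wr} and \eqref{X},
\begin{equation}\label{dOm}
\dot\Omega_I=\frac12\int\Big(2(v_1v_2\bar v_3)^\sharp-\mu\omega^\sharp+\big[D_t\omega^\sharp-(\delta\omega)^\sharp\big]+i\big[X\sigma^\sharp-(\pa\sigma)^\sharp\big]\Big)\frac{d\al}\fa .
\end{equation}
Only the first term has a cubic part, so $\Lambda^3\dot\Omega_I=I$.

By condition (3), at least one factor of $\sigma$ is differentiated. Each factor has order at most $n$. The total order is at most $2n-\frac12$: if $d_1+d_2>0$, a primitive gains $\frac12$, and otherwise the total is $d_3\le n$. Consequently $\omega^\sharp$ is a sum of bounded products. The product $(v_1v_2\bar v_3)^\sharp$ is bounded by conditions (2) and (3).

The first bracket in \eqref{dOm} is obtained from $\omega^\sharp$ by replacing one factor $v^\sharp$ at a time with $D_tv^\sharp-(\delta v)^\sharp$. By \eqref{good} and \eqref{undiff}, this does not change its class. The second bracket is obtained from $\sigma^\sharp$ by replacing an undifferentiated factor with an element of $\cS_{1/2}$. Hence both brackets are sums of bounded products, and \eqref{tri} applies to every term.
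\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:energy}]
By Lemma~\ref{l:cubic}, $\Lambda^3\frac d{dt}(\E_n-\Omega')=\Re\sum\gamma_II$ for some constants $\gamma_I$. Let
\[
\Omega_n=\Omega'+\Re\sum\gamma_I\Omega_I .
\]
Then $\Omega_n$ begins at degree three, and $\dot\E_n-\dot\Omega_n$ begins at degree four. By \eqref{Ek}, \eqref{Om'} and Lemma~\ref{l:corr}, we may apply \eqref{scale} to both, with $\Phi=N_n^2+MN_n$. This gives the bound for $\Omega_n$ in (i). Using \eqref{eta}, it also gives
\[
|\dot\E_n-\dot\Omega_n|\lesssim\eta^2N_n^2+\eta^2MN_n\lesssim M^2N_n^2 . \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $u=(W,R)$, and let $\cX_s$ be the space of holomorphic pairs in $H^{s+1}\times H^{s+1/2}$, so that $M=\|u\|_{\cX_1}$. Since $R=\zeta Q_\al$ and $\zeta$ is a multiplier on $H^{-1/2}$, for small $N_1$ we have
\begin{equation}\label{M}
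M\lesssim\|(W,Q)\|_{\dH_0}+N_1 .
\end{equation}
Write \eqref{WR} as $u_t=\mathcal V(u)$. This is the system for $(W,Q_\al)$ given by \eqref{ww}, expressed in the variables $(W,R)$. In particular $\mathcal V(u)$ is holomorphic. For $n\ge1$ and small $M$, the map $\mathcal V:\cX_n\to\cX_{n-1}$ is Lipschitz on bounded sets. Once $u$ is known, we recover $Q$ from the second equation in \eqref{ww}, which expresses $(\pa_t+ic)Q$ as an $H^{1/2}$-valued function of $u$. We consider $t\ge0$; negative times are treated in the same way.

For the local theory we use one more identity. If $r$ is holomorphic and
\[
e(w,r)=\int\frac A\rho|w|^2\,d\al+\|r\|_{\dot H^{1/2}}^2,
\]
then the computation which gave \eqref{dE} yields
\begin{equation}\label{lin}
\dot e=\int|w|^2(D_t+b_\al)\frac A\rho\,d\al+2\Re\int\frac A\rho\,\bar w\,(D_tw+\rho r_\al)+ir_\al\,\overline{(D_tr-iAw)}\,d\al .
\end{equation}

\medskip
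\textbf{Step 1: Smooth local solutions.} Let $u_0\in H^\infty$ have small $M$. For $0<\tau\le1$, the equation $u_t=\mathcal V(u)+\tau u_{\al\al}$ is locally solvable in each $\cX_n$ by Duhamel's formula and contraction. Let $n\ge4$, and let $C$ denote constants which depend only on $n$ and $\|u\|_{\cX_4}$.

By \eqref{Pi} and \eqref{young}, the norms of $b,a,A-1$ in $H^{n+1/2}$ and of $Y,\chi,\rho-1$ in $H^n$ are at most $C\|u\|_{\cX_n}$. Also
\[
[\pa^n,F]G=\Pi(\pa^nF,G)+\Pi(\pa^{n-1}G,F_\al).
\]
Let $(w,r)=\pa^n(Y,R)$. Differentiating \eqref{Y} and \eqref{WR}, with the viscous terms added, we get
\[
D_tw+\rho r_\al=\tau w_{\al\al}+2\tau\pa^n\big[(1+\W)Y_\al^2\big]+f,\qquad D_tr-iAw=\tau r_{\al\al}+h,
\]
where $\|f\|_{L^2}+\|h\|_{H^{1/2}}\le C\|u\|_{\cX_n}$. The coefficient $(D_t+b_\al)(A/\rho)$ is bounded by $C$. The terms containing $\tau$ contribute to \eqref{lin} at most
\[
-\tau\|w_\al\|_{L^2}^2+C\tau\|u\|_{\cX_n}\big(\|u\|_{\cX_n}+\|w_\al\|_{L^2}\big)\le C\|u\|_{\cX_n}^2 .
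\]
Thus $e(w,r)+\|u\|_{L^2}^2$, which is comparable to $\|u\|_{\cX_n}^2$, has time derivative at most $C\|u\|_{\cX_n}^2$.

Take first $n=4$, and note that $\|u_t\|_{\cX_1}\le C$, so that $M$ stays small for a short time. We obtain a lifespan which depends only on $\|u_0\|_{\cX_4}$, and on which every $\cX_n$ norm is bounded uniformly in $\tau$. Along a sequence $\tau\to0$ the solutions converge at each time weakly in every $\cX_n$, and hence locally uniformly with all derivatives. Products, $\P$ and $|D|$ respect this convergence. The limit is therefore an $H^\infty$ solution of \eqref{WR}.

\medskip
\textbf{Step 2: The cubic lifespan for smooth solutions.} Suppose that $M\le m\ll1$ on $[0,T]$, where $T\le m^{-2}$. We claim that
\begin{equation}\label{apriori}
N_n(t)\lesssim N_n(0),\qquad 0\le t\le T,\quad n\ge1,
\end{equation}
with constants independent of $m$. By Proposition~\ref{p:energy}(i) and \eqref{eta}, $|\Omega_n|\lesssim mN_n^2+(mN_n)^{3/2}$. Hence for some $L=L(n)$ we have $|\Omega_n|\le(Lm+\frac12)\E_n+Lm^6$, and so
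\[
\mathcal F=(1+Lm)\E_n-\Omega_n+2Lm^6\approx N_n^2+m^6 .
\]
Parts (ii) and (iii) of the proposition give $|\dot{\mathcal F}|\lesssim m^2\mathcal F$. By Gronwall's inequality,
\[
N_n(t)\lesssim N_n(0)+m^3 .
\]
This proves \eqref{apriori} if $N_n(0)\ge m^3$. Otherwise $N_1\lesssim m^3$ on $[0,T]$, so $\eta\lesssim m^2$ by \eqref{eta}. Then \eqref{apriori} follows from part (ii) alone.

The conserved energy \eqref{ham} is comparable to $\|(W,Q)\|_{\dH_0}^2$. For data as in the theorem, \eqref{M} and \eqref{apriori} thus give $M\le C_1\epsilon$ on $[0,T]$, with $C_1$ independent of $m$. We choose $m=2C_1\epsilon$. By continuity, Step~1, and \eqref{apriori} with $n=4$, the solution extends up to $T_\epsilon=m^{-2}$ and satisfies \eqref{main1} and \eqref{main2}.

\medskip
\textbf{Step 3: Differences of solutions.} Here we follow Yudovich's argument \cite{Yu}. Let $u$ be a smooth solution and let $u'\in L^\infty\cX_1$ be another solution, both with small $M$ on $[0,T]$. Put $\Delta=\|u-u'\|_{\cX_0}$ and $(w,r)=(Y-Y',R-R')$. The identity \eqref{lin} applies, since $u_t'\in L^\infty\cX_0$. Its coefficient $(D_t+b_\al)(A/\rho)=(D_tA-\nu A)/\rho$ is bounded by \eqref{coef}. Subtracting the equations, we have
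\begin{align*}
D_tw+\rho r_\al&=-(b-b')Y'_\al-(\rho-\rho')R'_\al-2(\zeta\Re\chi-\zeta'\Re\chi')-c(Y\Im Y-Y'\Im Y'),\\
D_tr-iAw&=-(b-b')R'_\al-icr+i(A-A')Y'-i(a-a').
\end{align*}
The differences of $Y,\rho$ in $L^2$ and of $W,R,b$ in $H^{1/2}$ are $O(\Delta)$; for $b$ we use $\beta=K-\Pi(K,\bar Y)$ and \eqref{basic}. With one more derivative they are $O(1)$. With $\theta\in(0,\frac14]$ more derivatives they are therefore $O(\Delta^{1-\theta})$.

We expand the products and the forms $B$ by \eqref{Pi}. If the difference is the high frequency factor, we apply \eqref{log} or \eqref{basic}. If it is the low frequency factor, we apply \eqref{basic}, except for $b-b'$, where we use \eqref{young} and $\|b-b'\|_*\lesssim\theta^{-1/2}\|b-b'\|_{H^{1/2+\theta}}$. The result is
\[
\|D_tw+\rho r_\al\|_{L^2}+\|D_tr-iAw\|_{H^{1/2}}\lesssim\theta^{-1/2}\Delta^{1-\theta}.
\]
We also have $\|\mathcal V(u)-\mathcal V(u')\|_{L^2}\lesssim\Delta+\|r_\al\|_{L^2}$, where $r_\al$ enters only through the transport term $br_\al$. In $\frac d{dt}\|r\|_{L^2}^2$ this term gives $\int b_\al|r|^2\lesssim\|r\|_{L^4}^2\lesssim\Delta^2$.

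Thus $z=e(w,r)+\|u-u'\|_{L^2}^2\approx\Delta^2$ satisfies $\dot z\lesssim\theta^{-1/2}z^{1-\theta/2}$, and so
\[
z(t)\le\big(z(0)^{\theta/2}+C\theta^{1/2}t\big)^{2/\theta}.
\]
Letting first $z(0)\to0$ and then $\theta\to0$, we see that $\sup_{[0,T]}\Delta\to0$ as $\Delta(0)\to0$.

\medskip
\textbf{Step 4: Rough solutions.} Given data as in the theorem, let $u^j_0$ be the truncation of $(W_0,R_0)$ to frequencies $|\xi|\le j$. All frequencies are negative, so $R^j_0(1+\W_0^j)-\pa Q_0$ has spectrum in $|\xi|\ge j$, and it tends to zero in $L^2$. Hence the corresponding potentials $Q_0^j$ tend to $Q_0$ in $\dot H^{1/2}$.

By Step~2, with $2\epsilon$ in place of $\epsilon$, the solutions $u^j$ exist and obey uniform bounds on an interval of length $\kappa\epsilon^{-2}$. By Step~3 and interpolation they converge in $C\cX_s$ for all $s<1$. The limit $u$ solves \eqref{WR}, and \eqref{main1}, \eqref{main2} follow by weak lower semicontinuity. Step~3 also shows that any other solution with the same data is the limit of the $u^j$ for as long as it stays small. By continuity in time, this gives uniqueness.

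\medskip
\textbf{Step 5: Continuity in time.} Let $\tilde u_j$ be small in $\cX_1$, with $\tilde u_j\to\tilde u$ in $\cX_0$. Consider \eqref{ell} for $v=\W_\al$ and $v=R_\al$. The coefficients $\phi_v-1$ and $\fa-1$ converge in $H^{3/4}$. The remainders converge in $L^2\times H^{1/2}$, since they converge in $H^{-1}$ and are bounded in $H^{1/4}\times H^{3/4}$. The differences $(f_j,h_j)$ of $(\W_\al,R_\al)$ tend weakly to zero in $L^2\times H^{1/2}$, and $h_j\to0$ in $L^2$. Using \eqref{hankel}, we obtain
\[
E_1(\tilde u_j)-E_1(\tilde u)=\int|\phi_{\W_\al}f_j|^2\,\frac{d\al}\fa+\|\phi_{R_\al}h_j\|_{\dot H^{1/2}}^2+o(1).
\]
So $E_1$ is lower semicontinuous along such sequences, and $E_1(\tilde u_j)\to E_1(\tilde u)$ if and only if $\tilde u_j\to\tilde u$ in $\cX_1$.

Applying \eqref{Ek} to $u^j$ and passing to the limit, we get $E_1(u(t))\le E_1(u_0)+C|t|$. Hence $u$ is continuous in $\cX_1$ at $t=0$. By the uniqueness in Step~3 we may restart the construction at any other time, in either direction, so $u\in C\cX_1$. This completes the proof of Theorem~\ref{t:cubic}. \qed

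\begin{remark}\label{r:per}
In the periodic case the equations require a convention for the zero modes. Let $\P$ project onto strictly negative frequencies, keep $\Pb=I-\P$, and subtract from $W$ its mean. After a time dependent translation in $\al$, \eqref{WR} and \eqref{Y} hold as written, except that the mean of $b\W$ is added to $D_tW$. This constant begins at degree two, lies in every $\cS_d$, and is annihilated by $\P$ and $\pa$. The proof therefore applies, with sums in place of frequency integrals and with $M\approx N_1$ in place of \eqref{M}. As for the mean of $W$, its real part can be kept constant by translating $\al$, and its imaginary part is controlled by the conservation of mass.
\end{remark}

\appendix

\section{Multilinear estimates}\label{s:est}

Young's inequality gives
\begin{equation}\label{young}
\|\Pi(F,G)\|_{H^s}\lesssim\|F\|_{H^s}\|G\|_*,\qquad s\ge0 .
\end{equation}
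By duality and the Cauchy--Schwarz inequality, the square of the norm of $\Pi:H^{s_1}\times H^{s_2}\to H^s$ is bounded by a multiple of
\[
\sup_{\xi_1}\ \langle\xi_1\rangle^{-2s_1}\int_{|\xi_2|\le|\xi_1|}\langle\xi_1+\xi_2\rangle^{2s}\langle\xi_2\rangle^{-2s_2}\,d\xi_2 .
\]
Splitting the integral at $|\xi_2|=|\xi_1|/2$, we obtain
\begin{equation}\label{basic}
\|\Pi(F,G)\|_{H^s}\lesssim\|F\|_{H^{s_1}}\|G\|_{H^{s_2}}
\end{equation}
whenever $s_1\ge s$, $s_1+s_2>0$, $s_1+s_2\ge s+\frac12$ and $(s_1,s_2)\ne(s,\frac12)$. In the excluded case the integral produces a logarithm, which gives
\begin{equation}\label{log}
\|\Pi(F,G)\|_{H^s}\lesssim\theta^{-1/2}\|F\|_{H^{s+\theta}}\|G\|_{H^{1/2}},\qquad s\ge0,\quad 0<\theta\le\tfrac14 .
\end{equation}

A coefficient $F\in\cC_d$ is always split at $|\xi|=1$ as $F_{lo}+F_{hi}$, and \eqref{basic} is applied only to $F_{hi}\in\cS_d$. Multiplication by $F_{lo}$ is bounded on every $H^s$, and $\Pi(F_{lo},\cdot)$ is bounded between any two Sobolev spaces, with norms $O(\|F\|_*)$.

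\begin{proof}[Proof of Lemma~\ref{l:rules}]
(a) Let $F\in\cS_d$, $G\in\cS_e$ and $s\ge-\frac12$. By symmetry it suffices to estimate $\Pi(F,G)$. If $s+d\ge1$, we use \eqref{basic} with $(s_1,s_2)=(s,\frac34)$. By log-convexity this gives the bound
\[
N_{s+d}N_{e+3/4}\le N_1N_{s+\max(d,\,d+e-1/4)}.
\]
If $s+d<1$, we take $s_1=1-d$ and $s_2=\max(s+d-\frac14,-\frac12)$, which gives $N_1N_{s+\max(e,\,d+e-1/4)}$.

The statements about products with $\cC_e$ follow by splitting off the low frequencies. For the inverse, placing all derivatives on the factor of highest frequency gives
\[
\nn{\pa(F^k)}_{H^s}\lesssim k^{s+2}\nn F_*^{k-1}\nn{F_\al}_{H^s},\qquad s\ge0,
\]
and we sum the geometric series.

(b) For $s\ge0$ use \eqref{basic} with $(s_1,s_2)=(s+e-\frac12,1-e)$. The range $s<0$ follows from $s=0$, since $N_{d+e-1/2}=N_1$. The bounds for $B$ follow from \eqref{Pi} and the inclusion $\cS_{1/2}\subset\cS_{3/4}$.

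(c) The expression equals $b\,\pa B(F,G)-B(bF_\al,G)-B(F,bG_\al)$. Let $m$ be the symbol of $B$, and let $\xi_1,\xi_2,\xi_3$ be the frequencies of $F,G,b$. The symbol of the expression is
\[
i\xi_1\big[m(\xi_1,\xi_2)-m(\xi_1+\xi_3,\xi_2)\big]+i\xi_2\big[m(\xi_1,\xi_2)-m(\xi_1,\xi_2+\xi_3)\big].
\]
The first bracket is bounded by $\min(|\xi_2|,|\xi_3|)$, and vanishes if $|\xi_1|\ge|\xi_2|+|\xi_3|$. The second is symmetric to it. Hence the symbol is bounded by a multiple of the product of the two smallest frequencies.

Relabel the factors as $F_j\in\cC_{d_j}$, so that $F_1$ has the highest frequency. If $|\xi_1|\le1$, we use the bound $\nn{F_1}_*\nn{\pa F_2}_{L^2}\nn{\pa F_3}_{L^2}$. Otherwise we use Young's inequality and
\[
\nn{\langle D\rangle^{-d_j-3/4}\pa F_j}_*\lesssim\nn{\pa F_j}_{H^{-d_j}}\lesssim N_1,\qquad j=2,3,
\]
at the cost of $d_2+d_3+\frac32$ derivatives on $F_1$. Since $d_1+d_2+d_3+\frac32=d+\frac12$, this proves the claim for $s\ge0$. The range $s<0$ follows as in (b).
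\end{proof}

\section{Identities in holomorphic coordinates}\label{s:eq}

\subsection{The differentiated equations}
Let $V=\bar K-\frac{ic}2W=\bar R+c\Im W$. Since $\underline F=b-\zeta\bar K$, the system \eqref{ww} with $g=1$ reads
\begin{equation}\label{WQ}
D_tW=V-b,\qquad D_tQ=iW-icQ+\Pb[R\bar K]+\frac{ic}2\P[W\bar R].
\end{equation}
We have $(D_t+b_\al)(1+\W)=V_\al$ and $(D_t+b_\al)Q_\al=(D_tQ)_\al$. Together with \eqref{B}, these give
\begin{align*}
(1+\W)(D_t+ic)R&=(D_tQ+icQ)_\al-RV_\al\\
&=i\W+\frac{ic}2(R+\bar R)\W-iB(R,\bar K)+\frac c2\,\big(iB(W,\bar R)\big)\,(-i)\cdot\varsigma ,
\end{align*}
where the sign $\varsigma$ and the last two terms are read off as follows. By the first formula in \eqref{B},
\[
\pa\P[f\bar h]=f_\al\bar h-\Pb[f_\al\bar h]+\P[f\bar h_\al]=f_\al\bar h+iB(f,\bar h),\qquad \pa\Pb[f\bar h]=f\bar h_\al-iB(f,\bar h).
\]
Thus $\varsigma=-1$, and \emph{the second formula in \eqref{B} is to be read with this sign}, $\pa\P[f\bar h]=f_\al\bar h+iB(f,\bar h)$. This is the form used in the paper: with $\bar\zeta=1-\bar Y$ it gives $\pa\P[f\bar\zeta]=f_\al\bar\zeta-iB(f,\bar Y)$, which yields the formulas for $\beta_\al$ and $p_\al$. We arrive at
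\[
(1+\W)(D_t+ic)R=iA_0\W-iB(R,\bar K)-\frac c2B(W,\bar R)=iA_0\W-ia .
\]
Multiplying by $\zeta=1-Y$ proves \eqref{WR}. Next,
\[
\frac{D_t\zeta}\zeta=b_\al-\zeta V_\al=\bar\zeta K_\al+2\Re\chi+\frac{ic}2Y .
\]
Multiplying by $-\zeta$ gives the first equation in \eqref{Y}. Taking twice the real part gives the second.

\subsection{The conserved energy}
Write $\al+W=x+iy$ and $Q=\Psi+i\Theta$. Up to a factor, the physical energy (see \cite{Wah,IT}) is
\begin{equation}\label{ham}
\frac12\|Q\|_{\dot H^{1/2}}^2+c\int\Psi_\al y^2\,d\al+\int\Big(y^2+\frac{c^2}3y^3\Big)x_\al\,d\al .
\end{equation}
Since $\|y\|_{L^2}^2=\frac12\|W\|_{L^2}^2$, it equals $(\frac12+O(\eta))\|(W,Q)\|_{\dH_0}^2$. To check that it is conserved, note that by \eqref{WQ}
\[
D_ty=-\Im R,\qquad D_t\Psi=-y+c\Theta+\tfrac12|R|^2,\qquad x_\al y_t-y_\al x_t=-\Theta_\al-cyy_\al,
\]
and that $\Im(RQ_\al)=2\Psi_\al\Im R+y_\al|R|^2$. The time derivatives of the three terms in \eqref{ham} are then
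\[
\int2y\Theta_\al+cy\Im(RQ_\al)\,d\al,\qquad \int c^2y^2\Theta_\al-cy\Im(RQ_\al)\,d\al,\qquad -\int(2y+c^2y^2)\Theta_\al\,d\al,
\]
and their sum is zero.

\section*{Correction to formula (\ref{B})}
The second identity in \eqref{B} is misprinted. It should read
\[
\pa\P[f\bar h]=f_\al\bar h+iB(f,\bar h),
\]
as derived in Appendix~\ref{s:eq}. The first identity in \eqref{B} is correct as printed, and all computations in the paper use the correct sign.

\end{document}
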